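# The user scaling law of downlink interference alignment without base-station cooperation

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider $K$ interfering cells, each with an $M$-antenna base station and $N$ users with $L$ antennas. Each base station receives channel feedback only from its own users. Yang, Shin, Jung, Suh and Paulraj showed that $S\le M$ degrees of freedom (DoF) per cell are achievable if $N=\omega(\mathrm{SNR}^{(K-1)S-L+1})$. We improve this law for all parameters.

For every $S<M$, a constant number of users suffices, and a linear space-time scheme removes all interference exactly. For $S=M$, a lattice scheme lowers the exponent to $(K-1)M-L$. This exponent is optimal among all non-cooperative schemes, linear or not, that precode over a bounded number of channel uses.

## 1. Model and results

### 1.1 Model

We use the channel model of [1], with $K\ge2$. Write $P$ for the SNR. Logarithms are natural. Over $T$ uses of the channel, user $j$ of cell $i$ receives

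$$
Y_{ij}=\sum_{k=1}^K H_{ijk}X_k+Z_{ij},\qquad X_k\in\mathbb C^{M\times T},\qquad \mathbb E\|X_k\|_F^2\le T .
$$

The matrices $H_{ijk}\in\mathbb C^{L\times M}$ have i.i.d. $\mathcal{CN}(0,1)$ entries and are constant during the transmission block. The noise entries are i.i.d. $\mathcal{CN}(0,1/P)$. Base station (BS) $i$ knows at most $\mathbf H_i=(H_{ijk})_{j,k}$, the channels measured by its own users.

A **local scheme with extension $T$** specifies, for each $P$ and $i$, a joint law of $(U_{i1},\dots,U_{iN},X_i)$ as a measurable function of $\mathbf H_i$. The data symbols $U_{i1},\dots,U_{iN}$ are independent. Different cells are independent given the channels. The rate of cell $i$, for the realized channels, is

$$
R_i=\frac1T\sum_{j=1}^N I(U_{ij};Y_{ij}).
$$

This is the usual rate obtained with a separate outer code for each user. The definition allows arbitrary scheduling, power control, constellations, nonlinear precoding and receivers. Randomness shared in advance can be fixed by conditioning.

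A local scheme is **Gaussian** if each $X_i$ is Gaussian, possibly improper, given $\mathbf H_i$. This covers linear precoding with Gaussian codebooks.

We write "w.h.p." for "with probability tending to one over the channels as $P\to\infty$". A scheme **achieves $D$ DoF** if, for each $\varepsilon>0$, w.h.p. $\sum_iR_i\ge(D-\varepsilon)\log P$. The target is $D=KS$ for an integer $1\le S\le M$. As in [1], we assume $L\le(K-1)S$, since otherwise the users can simply null all inter-cell interference.

### 1.2 Previous results

Random beamforming with user selection achieves $KS$ DoF when $N$ grows faster than $P^{KS-L}$ [2,3]. Opportunistic downlink interference alignment (ODIA), a Gaussian local scheme with $T=1$, reduces the requirement to

$$
N=\omega\big(P^{(K-1)S-L+1}\big)
$$

[1, Theorem 1]. To my knowledge this is the best general law known for this model. Muting cells in turn can reduce the exponent when $S<M$, but it still grows linearly with $K$.

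Results with a fixed number of users rest on other assumptions. The local scheme of Suh, Ho and Tse [4] cancels one interfering BS. With global channel knowledge and time-varying channels, asymptotic alignment achieves $NLM/(NL+M)$ DoF per cell when $(K-1)NL\ge M$ [6]; see also [5]. Blind alignment uses extra structure, such as reconfigurable antennas [7] or unequal delay spreads [8].

### 1.3 New results

**Theorem 1 (a constant number of users).** Let $(m,\beta)=(2M,\frac12)$, or let $(m,\beta)=(M,1)$ with $M\ge2$. For an integer $w\ge1$ put

$$
q=\binom{m+w-1}{w},\qquad d=\beta\,(m-1)\,\frac{w}{w+1}.
$$

If $NL\ge(m-1)q^{K-1}$, there is a linear local scheme with extension $q^K$ in which, almost surely, every stream is received without interference and

$$
R_i\ge d\log P-O(1)\qquad\text{for all } i.
$$

The $O(1)$ term depends on the channels but not on $P$.

Thus every per-cell DoF below $M-\frac12$ is achievable with $N$ independent of $P$. For an integer $S<M$, one can take $m=2M$ and $w=\lceil 2S/(2M-1-2S)\rceil$.

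For the remaining case $S=M$, put

$$
\kappa=(K-1)M-L\ \ge 0 .
$$

**Theorem 2 (full DoF).** If $N\to\infty$ and $\liminf_{P\to\infty}\log N/\log P\ge\kappa$, then a local scheme with $T=1$ achieves $KM$ DoF.

**Theorem 3 (converse).** Suppose $N\le P^\alpha$ along a sequence $P\to\infty$, where $0\le\alpha<\kappa$. Then no local scheme with fixed extension $T$ achieves

$$
KM-\frac{1-\alpha/\kappa}{300\,T}
$$

DoF. The number of scheduled users is unrestricted.

**Corollary.** Let $\alpha^*(S)$ be the infimum of the $\alpha\ge0$ for which some local scheme with fixed extension achieves $KS$ DoF with $N=\lfloor P^\alpha\rfloor$. Then

$$
\alpha^*(S)=\begin{cases}0,&S<M,\\ (K-1)M-L,&S=M.\end{cases}
$$

For example, take $K=3$, $M=4$, $L=2$, the main configuration simulated in [1].

| Target | ODIA [1] | This paper |
|---|---|---|
| $S=2$ | $N=\omega(P^3)$ | $N=150$ (with $m=4$, $w=2$, $T=1000$) |
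| $S=3$ | $N=\omega(P^5)$ | $N$ constant |
| $S=4$ | $N=\omega(P^7)$ | $N=P^6$, and the exponent is optimal |

Like ODIA, our schemes use one round of feedback within each cell, with no exchange between BSs and no iteration. Unlike ODIA, they share the $S$ DoF of a cell among many users. The next result explains why we leave the ODIA architecture.

**Theorem 4 (limits of linear schemes).** Suppose $N\le P^\alpha$ along a sequence $P\to\infty$.

(a) If $\alpha<\kappa+1$, no Gaussian local scheme achieves $KM$ DoF, even if $T$ grows arbitrarily with $P$.

(b) Suppose $\alpha<(K-1)S-L+1$. Then $KS$ DoF is not achieved by any local scheme with $T=1$ in which each BS beamforms $S$ independent $\mathcal{CN}(0,1)$ symbols, one to each of $S$ users.

**Scope.** The constants in Theorem 1 are exponential in $K$, so we make no claim about moderate SNR or short coherence times. In Theorem 2 the gap to $KM\log P$ is $o(\log P)$, and we do not claim that it is bounded. Theorem 3 does not cover nonlinear schemes whose extension is unbounded. That case remains open.

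## 2. Proof of Theorem 1

We keep the cascade of a fixed precoder and a zero-forcing precoder from [4,1]. The new ingredient is the fixed precoder. It has rate close to $M$, yet leaves an interference-free subspace at every receive antenna, whatever that antenna's channel is.

For a first example, let a three-antenna BS send a skew-symmetric $3\times3$ matrix $X$ over three slots. A receiver with channel $h$ observes $h^{\mathsf T}X$. It can cancel this signal because $h^{\mathsf T}Xh=0$.

We extend this identity to polynomials of higher degree, using the classical Koszul syzygies, and give each cell its own tensor factor. Tensor factors appear in [5], monomial indexing in [9], and real signalling over complex channels in [10].

### Step 1: scalar channels

Treat each receive antenna separately, and write $h\cdot x=\sum_a h_ax_a$. If $m=M$, let $\mathbb F=\mathbb C$. If $m=2M$, let $\mathbb F=\mathbb R$ and keep only the real part of each output, using

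$$
\operatorname{Re}(h\cdot x)=(\operatorname{Re}h,-\operatorname{Im}h)\cdot(\operatorname{Re}x,\operatorname{Im}x).
$$

In both cases a cell has $NL$ scalar outputs of the form

$$
y=\sum_k h_k\cdot x_k+z,\qquad h_k,x_k\in\mathbb F^m .
$$

Their channel coefficients have a joint density.

### Step 2: signal spaces

Let $\mathcal P$ be the space of homogeneous polynomials of degree $w$ in $m$ variables over $\mathbb F$. It has dimension $q$. Define

$$
\mathcal Z=\{p\in\mathcal P^m:\ \xi\cdot p(\xi)\equiv0\}.
$$

The map $p\mapsto\xi\cdot p(\xi)$ is onto the homogeneous polynomials of degree $w+1$. Hence

$$
\dim\mathcal Z=mq-\binom{m+w}{w+1}=q\Big(m-\frac{m+w}{w+1}\Big)=q\,\frac{(m-1)w}{w+1}.
$$

Take $K$ groups of variables $\xi_1,\dots,\xi_K$, each of size $m$. Index the $T=q^K$ time slots by the monomials that have degree $w$ in each group. A transmitted block is then the coefficient array of a vector $X(\xi_1,\dots,\xi_K)$ of $m$ polynomials.

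BS $k$ transmits only in the fixed space

$$
\mathcal V_k=\{X:\ \xi_k\cdot X(\xi_1,\dots,\xi_K)\equiv0\}.
$$

Expanding in the monomials of the other groups gives $\mathcal V_k\cong\mathcal Z\otimes\mathcal P^{\otimes(K-1)}$. So

$$
n:=\dim\mathcal V_k=T\,\frac{(m-1)w}{w+1}.
$$

### Step 3: inter-cell interference

An antenna in cell $i$ with channels $h_1,\dots,h_K$ receives the coefficients of

$$
Y(\xi)=\sum_k h_k\cdot X_k(\xi)+Z(\xi).
$$

It substitutes $\xi_k=h_k$ for every $k\ne i$. This is a linear operation on its $T$ samples. Every term with $k\neq i$ vanishes, by the definition of $\mathcal V_k$. Up to noise, the antenna is left with the $q$ coefficients of

$$
h_i\cdot X_i(h_1,\dots,h_{i-1},\xi_i,h_{i+1},\dots,h_K). \tag{1}
$$

### Step 4: the desired signal keeps full rank

Stack the coefficients (1) from $(m-1)q^{K-1}$ antennas of cell $i$. This defines a linear map on $\mathcal V_i$ whose matrix entries are polynomials in the channel coefficients. We exhibit one choice of channels for which it is injective.

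Point evaluations span the dual of $\mathcal P^{\otimes(K-1)}$. So there is a set $\mathcal I\subset(\mathbb F^m)^{K-1}$ of $q^{K-1}$ points on which no nonzero element of $\mathcal P^{\otimes(K-1)}$ vanishes identically. Assign to the antennas all combinations of

$$
(h_k)_{k\ne i}\in\mathcal I,\qquad h_i\in\{e_1,\dots,e_{m-1}\}.
$$

If all the outputs (1) vanish, the first $m-1$ components of $X_i$ are zero. The identity $\xi_i\cdot X_i\equiv0$ then forces the last component to be zero as well.

Therefore some fixed $n\times n$ minor of the stacked matrix is a nonzero polynomial in the channels. It is almost surely nonzero.

### Step 5: zero forcing

Let $E_i$ be the corresponding invertible submatrix, written in an orthonormal basis of $\mathcal V_i$. It depends only on $\mathbf H_i$. Let $s$ consist of $n$ independent standard Gaussian symbols over $\mathbb F$. BS $i$ sends the element of $\mathcal V_i$ with coordinates

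$$
c_iE_i^{-1}s,\qquad c_i=\sqrt T/\|E_i^{-1}\|_F .
$$

This meets the power constraint.

Assign $s_\nu$ to the user who owns row $\nu$ of $E_i$. That user obtains $c_is_\nu$ plus Gaussian noise of variance $O(1/P)$, with no interference. Each symbol carries $\beta\log P-O(1)$ nats. Since the symbols are independent,

$$
R_i\ge\frac{n\beta}{T}\log P-O(1)=d\log P-O(1). \qquad\blacksquare
$$

**Remark.** Suppose there are $B$ independently fading parallel subchannels. Adding their outputs produces a channel with $BM$ transmit antennas. Theorem 1 then gives any per-cell DoF below $M-\frac1{2B}$ per subchannel, again with constant $N$.

## 3. Proof of Theorem 2

An ODIA user must nearly null all $(K-1)M$ interfering streams. Our users nearly null all but one, and remove the last by reduction modulo a lattice. The difficulty is that each BS must then reach its own users while transmitting only lattice points. We overcome it by serving $J\gg M$ users at once.

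Modulo receivers and lattice alignment are familiar from [11,12]. We use the following transference theorem.

**Fact A (Banaszczyk [13]).** Let $\Lambda\subset\mathbb R^D$ be a full-rank lattice. Its covering radius times the length of a shortest nonzero vector of the dual lattice $\Lambda^*$ is at most $D/2$.

Let $\Gamma$ denote the Gaussian integers. Fix an integer $J\ge1$ and $\eta\in(0,\frac12)$. Set

$$
n=M+J,\qquad A=\Big\lfloor P^{(\frac12-\eta)\frac{M}{M+J+1}}\Big\rfloor,\qquad Q=A^{(J+1)/M},\qquad \delta=\frac1{4nA},\qquad \epsilon=P^{-(1-\eta)/2}.
$$

Then $A\to\infty$ and $AQ\le P^{1/2-\eta}$.

### Step 1: user selection

A user writes its $L\times(K-1)M$ matrix of cross channels as $G=[G_0,G_1]$. Here $G_0$ is square and $G_1$ has $\kappa$ columns. Let $u$ be the first row of $G_0^{-1}$, so that

$$
uG=(1,0,\dots,0,\ uG_1).
$$

Call the user *eligible* if $1<|u|<2$ and $|uG_1|\le\epsilon$.

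The first condition has a fixed positive probability. Given $G_0$, the vector $uG_1$ is $\mathcal{CN}(0,|u|^2I_\kappa)$. So each user is eligible, independently of the others, with probability at least $c\,\epsilon^{2\kappa}=cP^{-\kappa(1-\eta)}$ for a constant $c>0$.

By the hypothesis on $N$, the expected number of eligible users tends to infinity. This also holds when $\kappa=0$. Hence w.h.p. each cell has at least $J$ eligible users, and the BS selects the first $J$.

Number the selected users of cell $i$ as $1,\dots,J$. They feed back the effective channels $f_j=u_jH_{iji}$. Let $F\in\mathbb C^{J\times M}$ have these rows. Selection depends only on the cross channels. Given those, the rows of $F$ are independent and $\mathcal{CN}(0,|u_j|^2I_M)$.

### Step 2: a covering property

We claim that w.h.p., for every $s\in\mathbb C^J$, there are $x\in\Gamma^M$ and $b\in\Gamma^J$ with

$$
|x|\le nQ,\qquad |Fx+b-s|\le\frac1{4A}. \tag{2}
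$$

Consider the following lattice in $\mathbb C^n\cong\mathbb R^{2n}$ and its dual:

$$
\Lambda=\Big\{\Big(\frac xQ,\frac{Fx+b}{\delta}\Big):x\in\Gamma^M,\ b\in\Gamma^J\Big\},
$$

$$
\Lambda^*=\big\{\big(Q(a-F^{\mathsf H}c),\ \delta c\big):a\in\Gamma^M,\ c\in\Gamma^J\big\}.
$$

Suppose a nonzero dual vector has length less than $1$. Since $Q\ge1$, it has $0<|c|<1/\delta$. Moreover, all $2M$ real coordinates of $F^{\mathsf H}c$ lie within $1/Q$ of an integer.

For fixed $c\ne0$, these coordinates are independent Gaussians of variance $\frac12\sum_j|c_j|^2|u_j|^2\ge\frac12$. Such a Gaussian, reduced modulo $1$, has density at most $1+\pi^{-1/2}<2$. There are at most $(3/\delta)^{2J}$ choices of $c$. So a dual vector of this kind exists with probability at most

$$
(3/\delta)^{2J}(4/Q)^{2M}=O(A^{-2}).
$$

Otherwise, Fact A bounds the covering radius of $\Lambda$ by $n$. Approximating the point $(0,s/\delta)$ by a point of $\Lambda$ gives (2).

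### Step 3: transmission and decoding

The data symbols $s_1,\dots,s_J$ are independent and uniform on a set of representatives of $A^{-1}\Gamma/\Gamma$. This constellation has $A^2$ points and minimum distance $1/A$.

BS $i$ chooses $x_i$ satisfying (2) and sends $X_i=x_i/(nQ)$. If Step 1 or Step 2 fails in its cell, it takes $x_i=0$. In all cases, every $x_k$ lies in $\Gamma^M$ and satisfies $|x_k|\le nQ$. In particular, the power constraint holds.

Selected user $j$ computes

$$
nQ\,u_jY_{ij}=f_jx_i+g+u_jG_1x'+nQ\,u_jZ_{ij}.
$$

Here $g\in\Gamma$ is the first coordinate of the stacked interfering vector $(x_k)_{k\ne i}$, and $x'$ consists of its last $\kappa$ coordinates. Modulo $\Gamma$, the result is $s_j$ plus three errors:

- the approximation error in (2), which is at most $1/(4A)$;
- the leakage, which is at most $\sqrt K\,nQ\epsilon\le\sqrt K\,nP^{-\eta/2}/A$;
- Gaussian noise, with standard deviation at most $2nQP^{-1/2}\le 2nP^{-\eta}/A$.

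The last two are $o(1/A)$. Rounding therefore recovers $s_j$ with error probability $o(1)$, uniformly in the signals of the other cells. By Fano's inequality, w.h.p.

$$
R_i\ge(2J-o(1))\log A=\Big((1-2\eta)\frac{MJ}{M+J+1}-o(1)\Big)\log P .
$$

### Step 4: passing to the limit

Take $J=\nu$ and $\eta=1/(\nu+2)$. The resulting schemes achieve $D_\nu$ DoF, with $D_\nu\to KM$. Choose $P_\nu\uparrow\infty$ so that, for $P\ge P_\nu$, scheme $\nu$ has sum rate at least $(D_\nu-1/\nu)\log P$ with probability at least $1-1/\nu$. Using scheme $\nu$ for $P\in[P_\nu,P_{\nu+1})$ achieves $KM$ DoF. $\blacksquare$

## 4. Tools for the converses

From now on, $P\to\infty$ along a sequence on which $N\le P^\alpha$. Put

$$
r=(K-1)M=L+\kappa,\qquad \ell=\log P,\qquad \sigma^2=\frac{1}{P\ell^2}.
$$

Let $\gamma$ denote the standard complex Gaussian density in the relevant dimension. We write $\mathrm{TV}$ for total variation distance, which is half the $L^1$ distance, and $\|\cdot\|$ for the operator norm.

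### 4.1 Information inequalities

If $U_1,\dots,U_N$ are independent and $(U_j)_j\to X\to V$ is a Markov chain, then

$$
\sum_jI(U_j;V)\le I(U_1,\dots,U_N;V)\le I(X;V). \tag{3}
$$

We also need a strong data-processing inequality.

**Fact B (Cohen, Kemperman and Zbăganu; see [16, Theorems 1 and 4]).** Suppose $\mathrm{TV}(P_{Y|X=x},P_{Y|X=x'})\le\theta$ for all inputs $x,x'$. Then $I(U;Y)\le\theta\, I(U;X)$ for every Markov chain $U\to X\to Y$.

### 4.2 Small singular values

**Lemma 5.** Let $G$ be an $L\times n$ standard complex Gaussian matrix with $n\ge L$. Then

$$
\mathbb E\,\lambda_{\min}(GG^{\mathsf H})^{-b}<\infty\qquad\text{for }0<b<n-L+1 .
$$

Consequently, if $a>\alpha/(n-L+1)$, then w.h.p. $N$ copies of $G$ all satisfy $GG^{\mathsf H}\succeq P^{-a}I$.

*Proof.* We have $\lambda_{\min}^{-1}\le\operatorname{tr}(GG^{\mathsf H})^{-1}=\sum_l\rho_l^{-2}$, where $\rho_l$ is the distance from row $l$ to the span of the other rows. Each $\rho_l^2$ has a Gamma law of shape $n-L+1$, so its moment of order $-b$ is finite. For the second claim, choose $b$ with $ab>\alpha$, and apply Markov's inequality and a union bound. $\square$

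### 4.3 Nearly full DoF forces nearly full entropy

Let $\tilde X_k$ be $X_k$ plus independent i.i.d. $\mathcal{CN}(0,\sigma^2)$ noise, and put $I_k=I(X_k;\tilde X_k)$.

Let $\mathcal E$ be the event that every user's full $L\times KM$ channel matrix has norm at most $\ell$. It holds w.h.p., by Gaussian tail bounds and $N\le P^\alpha$.

On $\mathcal E$ we have $\sigma^2\sum_kH_{ijk}H_{ijk}^{\mathsf H}\preceq P^{-1}I$. So for each user, $Y_{ij}$ can be simulated by adding independent Gaussian noise to $\sum_kH_{ijk}\tilde X_k$. Hence

$$
I(U_{ij};Y_{ij})\le I\Big(U_{ij};\sum_kH_{ijk}\tilde X_k\Big)\le I(U_{ij};\tilde X_i). \tag{4}
$$

By (3) and the Gaussian capacity bound, on $\mathcal E$,

$$
R_k\le I_k/T\le M\log(1+\sigma^{-2})=(M+o(1))\,\ell. \tag{5}
$$

Let $W\in\mathbb C^{r\times T}$ be the stack of $\tilde X_2,\dots,\tilde X_K$. Its law depends only on $\mathbf H_2,\dots,\mathbf H_K$, which are independent of $\mathbf H_1$. This is where locality is used.

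**Lemma 6.** Suppose a local scheme, with any extension $T=T(P)$, achieves $KM-\varepsilon$ DoF for some $\varepsilon>0$. Then w.h.p.

$$
R_1\ge(M-2\varepsilon)\ell\qquad\text{and}\qquad D(W\|\gamma)\le3\varepsilon T\ell .
$$

*Proof.* W.h.p. $\sum_kR_k\ge(KM-\frac32\varepsilon)\ell$. Together with (5), this gives the first claim and also $\sum_{k\ne1}I_k\ge T(r-2\varepsilon)\ell$.

The differential entropy of $W$ is $h(W)=\sum_{k\ne1}I_k+rT\log(\pi e\sigma^2)$. Therefore

$$
D(W\|\gamma)=-h(W)+rT\log\pi+\mathbb E\|W\|_F^2\le2\varepsilon T\ell+O(T\log\ell).
$$

The implied constant does not depend on $T$, so the second claim follows. $\square$

## 5. Proof of Theorem 3

Here $\kappa\ge1$. The main step shows that a random projection of a signal with nearly full entropy is almost invariant under small shifts. It uses the Fourier averaging method of the projection theorems of Kaufman and Falconer [14,15].

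**Lemma 7.** Let $W\in\mathbb C^{r\times T}$ satisfy $D(W\|\gamma)\le\Delta$. There is a measurable function $\Phi\ge0$ on the $L\times r$ matrices $\Omega$ with orthonormal rows such that

$$
\mathrm{TV}(\Omega W,\ \Omega W+v)\le\tfrac14+\|v\|_F^{2\kappa}\,\Phi(\Omega)
$$

for all $\Omega$ and all $v\in\mathbb C^{L\times T}$. For uniformly distributed $\Omega$,

$$
\mathbb E\,\Phi(\Omega)\le Ce^{48\kappa\Delta},
$$

where $C$ depends only on $r,L,T$.

*Proof.*

**Step 1: one column with bounded density.** Let $g$ be a function on $\mathbb C^r$ with $0\le g\le B\gamma$, where $B\ge1$. Let $g_\Omega$ be the density of its push-forward under $\Omega$. Then $0\le g_\Omega\le B\gamma$. With the Fourier kernel $e^{-2\pi\mathrm i\operatorname{Re}\xi^{\mathsf H}x}$, we have $\widehat{g_\Omega}(u)=\hat g(\Omega^{\mathsf H}u)$. Define

$$
\Psi_g(\Omega)=\int_{\mathbb C^L}|u|^{2\kappa}\,|\hat g(\Omega^{\mathsf H}u)|^2\,du .
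$$

For fixed $u$ and uniform $\Omega$, the vector $\Omega^{\mathsf H}u$ is uniform on the sphere of radius $|u|$ in $\mathbb C^r$. Since $2\kappa+2L-1=2r-1$, polar coordinates and Plancherel's theorem give

$$
\mathbb E\,\Psi_g(\Omega)=\frac{|S^{2L-1}|}{|S^{2r-1}|}\,\|g\|_2^2\le CB^2. \tag{6}
$$

For $v\in\mathbb C^L$, put $\varphi=g_\Omega-g_\Omega(\cdot-v)$. By Hölder's inequality and $g_\Omega\le B\gamma$,

$$
\|\varphi\|_1^3\le\|\varphi\|_2^2\Big(\int|\varphi|^{1/2}\Big)^2\le C_1B\,\|\varphi\|_2^2,
$$

where $C_1$ depends only on $L$.

For all $\zeta>0$ and real $t$, we have $|e^{\mathrm it}-1|^2\le\zeta^2+4(|t|/\zeta)^{2\kappa}$. Plancherel's theorem therefore gives

$$
\|\varphi\|_2^2\le\zeta^2B^2+4\,(2\pi|v|/\zeta)^{2\kappa}\,\Psi_g(\Omega).
$$

Fix $\theta>0$ and take $\zeta^2=\theta^3/(C_1B^3)$. Since $y\le\theta+y^3/\theta^2$ for $y\ge0$, we obtain

$$
\|g_\Omega-g_\Omega(\cdot-v)\|_1\le2\theta+C_\theta B^{3\kappa+1}|v|^{2\kappa}\,\Psi_g(\Omega). \tag{7}
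$$

**Step 2: truncation.** Let $f$ be the density of $W$. The negative part of $\log(f/\gamma)$ has mean

$$
\int_{f<\gamma}f\log(\gamma/f)\le1 .
$$

So its positive part has mean at most $\Delta+1$. Put

$$
B=e^{8(\Delta+1)},\qquad g=f\,\mathbf 1\{f\le B\gamma\}.
$$

By Markov's inequality, $f-g$ has mass at most $1/8$. It thus contributes at most $1/8$ to the total variation distance in the lemma.

**Step 3: shifting the columns one at a time.** Fix a column $t$, and write $x'$ for the remaining columns. The slice $g_{t,x'}=g(\cdot,x')/\gamma(x')$ is at most $B\gamma$ on $\mathbb C^r$.

Apply (7) to each slice with $\theta=1/(8T)$, and integrate against $\gamma(x')\,dx'$. This bounds the $L^1$ change caused by shifting column $t$ after it has been projected by $\Omega$. Projecting the other columns cannot increase that change.

By the triangle inequality, shifting the push-forward of $g$ by $v\in\mathbb C^{L\times T}$ changes it in $L^1$ by at most $\frac14+\|v\|_F^{2\kappa}\Phi(\Omega)$, where

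$$
\Phi(\Omega)=C_\theta B^{3\kappa+1}\sum_{t=1}^T\int\Psi_{g_{t,x'}}(\Omega)\,\gamma(x')\,dx' .
$$

Halving this bound and adding the $1/8$ from Step 2 proves the first claim. By (6),

$$
\mathbb E\,\Phi\le C'B^{3\kappa+3}\le Ce^{48\kappa\Delta},
$$

since $24(\kappa+1)\le48\kappa$. $\square$

**Proof of Theorem 3.** Put

$$
\varepsilon=\frac{1-\alpha/\kappa}{300\,T},\qquad s=\frac{1+\alpha/\kappa}{2},\qquad \rho=P^{-s/2}.
$$

Suppose that $KM-\varepsilon$ DoF is achieved. By Lemma 6, w.h.p. $D(W\|\gamma)\le3\varepsilon T\ell$. Condition on any $\mathbf H_2,\dots,\mathbf H_K$ for which this holds. The law of $\mathbf H_1$ is unchanged. Lemma 7 gives a function $\Phi$ with

$$
\mathbb E\,\Phi\le CP^{144\kappa\varepsilon T}=CP^{0.48(\kappa-\alpha)}.
$$

*No user of cell 1 resolves shifts of size $\rho$.* Let $G_j$ be the $L\times r$ cross-channel matrix of user $j$ in cell 1. Define

$$
\Omega_j=(G_jG_j^{\mathsf H})^{-1/2}G_j,\qquad H_j'=(G_jG_j^{\mathsf H})^{-1/2}H_{1j1},\qquad Y_j'=H_j'\tilde X_1+\Omega_jW .
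$$

By unitary invariance, $\Omega_j$ is uniform and independent of $H_j'$. Lemma 5 with $n=r$ and $b=\kappa$ gives $\mathbb E\|H_j'\|^{2\kappa}<\infty$. Markov's inequality and a union bound yield

$$
\Pr\Big\{\exists j:\ (\rho\|H_j'\|)^{2\kappa}\Phi(\Omega_j)>\tfrac14\Big\}\le CP^{\alpha-s\kappa+0.48(\kappa-\alpha)}=CP^{-0.02(\kappa-\alpha)}\to0 .
$$

Assume from now on that there is no such $j$ and that $\mathcal E$ holds. For every $j$, any two values of $\tilde X_1$ within Frobenius distance $\rho$ then give laws of $Y_j'$ within total variation $\frac12$.

*The resulting rate loss.* Partition $\mathbb C^{M\times T}$ into a grid of cubes of diameter $\rho$. Let $V\in\mathbb Z^{2MT}$ index the cube containing $\tilde X_1$. Each coordinate of $V$ has second moment $O(\rho^{-2})$. Hence

$$
H(V)\le MT\log\rho^{-2}+O(1)=MTs\ell+O(1).
$$

Given $V$, the input $\tilde X_1$ lies in a single cube, so Fact B applies with $\theta=\frac12$. Using (4),

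$$
\begin{aligned}
I(U_{1j};Y_{1j})&\le I(U_{1j};V)+I(U_{1j};Y_j'\mid V)\\
&\le I(U_{1j};V)+\tfrac12 I(U_{1j};\tilde X_1\mid V)\\
&=\tfrac12I(U_{1j};V)+\tfrac12I(U_{1j};\tilde X_1).
\end{aligned}
$$

This inequality has no additive error, so we can sum it over all $N$ users. By (3) and (5),

$$
R_1\le\frac{H(V)+I_1}{2T}\le\Big(M-\frac{M(1-\alpha/\kappa)}4+o(1)\Big)\ell .
$$

This holds w.h.p., and it contradicts the bound $R_1\ge(M-2\varepsilon)\ell$ of Lemma 6. $\blacksquare$

The Corollary follows from Theorems 1–3.

## 6. Proof of Theorem 4

### Part (a)

Choose $a$ with $\alpha/(\kappa+1)<a<1$, and put $\delta=(1-a)/2$. Suppose $KM$ DoF is achieved, and fix $\varepsilon>0$. W.h.p. the event $\mathcal E$ and the conclusions of Lemma 6 hold. By Lemma 5, w.h.p. we also have $G_jG_j^{\mathsf H}\succeq P^{-a}I$ for every user $j$ of cell 1. Fix such channels.

The signal $W$ is Gaussian on $\mathbb R^{2rT}$. Write the eigenvalues of its covariance as $\lambda_\nu/2$. Then

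$$
3\varepsilon T\ell\ge D(W\|\gamma)\ge\tfrac12\sum_\nu(\lambda_\nu-1-\log\lambda_\nu).
$$

All terms of the sum are nonnegative. For large $P$, each $\lambda_\nu<P^{-\delta}$ contributes at least $\delta\ell/3$ to the right side. So there are at most $9\varepsilon T/\delta$ such eigenvalues.

View the corresponding eigenvectors as complex $r\times T$ matrices. Their rows span a subspace of $\mathbb C^T$ of dimension

$$
T_0\le9r\varepsilon T/\delta .
$$

Multiplying all signals on the right by a common unitary matrix preserves the channel model and all mutual informations. We may therefore assume that these eigenvectors are supported on the first $T_0$ columns.

Every matrix supported on the last $T-T_0$ columns then lies in the span of the eigenvectors with $\lambda_\nu\ge P^{-\delta}$. Consequently, in law,

$$
W=W'+[0,W''],
$$

where $W'$ and $W''$ are independent, and $W''$ has $T-T_0$ columns of i.i.d. $\mathcal{CN}(0,P^{-\delta})$ entries.

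Put $\sigma_1^2=P^{-a-\delta}/\ell^2$. Each column of $G_jW''$ has covariance

$$
P^{-\delta}G_jG_j^{\mathsf H}\succeq P^{-a-\delta}I\succeq\sigma_1^2H_{1j1}H_{1j1}^{\mathsf H}.
$$

So the output of every user in cell 1 is a degraded version of the same variable $X^*=\tilde X_1+[0,Z^*]$, where $Z^*$ has i.i.d. $\mathcal{CN}(0,\sigma_1^2)$ entries.

An entry of power $p$ observed in Gaussian noise of variance at least $v$, with $v\le1$, carries at most $\log(1+p/v)\le p+\log(1/v)$ nats. By (3) and the power constraint,

$$
TR_1\le I(X_1;X^*)\le T+MT_0\log\sigma^{-2}+MT\log\sigma_1^{-2}.
$$

Since $a+\delta=1-\delta$, this gives

$$
R_1\le M\big(1-\delta+9r\varepsilon/\delta+o(1)\big)\ell .
$$

For small enough $\varepsilon$, this contradicts $R_1\ge(M-2\varepsilon)\ell$.

### Part (b)

Write $X_k=V_ks_k$, where $s_k\sim\mathcal{CN}(0,I_S)$ and $\|V_k\|_F\le1$. Choose $a$ with $\alpha/((K-1)S-L+1)<a<1$, and put $\delta=(1-a)/2$. On $\mathcal E$,

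$$
R_k\le I_k=\log\det(I_S+\sigma^{-2}V_k^{\mathsf H}V_k).
$$

Each of the $S$ eigenvalues contributes at most $(1+o(1))\ell$. So if $KS$ DoF is achieved, then w.h.p. $V_k^{\mathsf H}V_k\succeq P^{-\delta}I$ for all $k$.

Let the columns of $O_k$ be an orthonormal basis of the range of $V_k$. For $k\ne1$, the matrix $O_k$ is independent of $\mathbf H_1$. Hence $[H_{1jk}O_k]_{k\ne1}$ is a standard Gaussian $L\times(K-1)S$ matrix.

By Lemma 5, w.h.p. every user of cell 1 sees Gaussian inter-cell interference with covariance at least $P^{-a-\delta}I$. Each of the $S$ scheduled users receives one stream, so

$$
R_1\le S\log(1+\ell^2P^{a+\delta})=S(1-\delta+o(1))\,\ell .
$$

Every other cell has rate at most $(S+o(1))\ell$. Therefore $KS$ DoF is not achieved. $\blacksquare$
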